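# Recovering central endomorphisms from Frobenius fields without large-image theorems modulo ℓ

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costa, Lombardo and Voight proved, under the Mumford–Tate conjecture, that the centre of the geometric endomorphism algebra of an isotypic abelian variety can be recovered from the Frobenius fields of two reductions. We give a short proof, which includes the statement on Galois groups of Frobenius polynomials that they quote from Zywina. The proof uses neither the Serre–Wintenberger theorem on Galois images modulo $\ell$ nor Serre's independence theorem. The main observation is that a single Frobenius element in a maximal torus forces a fixed proportion of the $\ell$-adic image to lie in conjugates of that torus.

## 1. Introduction

Let $A\ne0$ be an abelian variety over a number field $F$ such that $A_{\bar F}$ is isogenous to a power of a simple abelian variety. Put
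$$B=\operatorname{End}(A_{\bar F})\otimes\mathbb Q,\qquad L=Z(B),\qquad d=[L:\mathbb Q],\qquad m^2=\dim_LB .$$
For a prime $\mathfrak p$ of good reduction, let $M(\mathfrak p)$ be the centre of $\operatorname{End}(A_\mathfrak p)\otimes\mathbb Q$.

Let $K$ be the smallest extension of $F$ over which the $\ell$-adic monodromy group of $A$ is connected. It is finite and Galois over $F$, and independent of $\ell$ [Se, no. 133]. All densities are natural densities.

**Theorem 1.** *Assume the Mumford–Tate conjecture for $A$. There is a set $S$ of primes of $F$, of density $1/[K:F]$, with the following properties.*

*(a) For each $\mathfrak p\in S$:*

- *(i) $A$ has good reduction at $\mathfrak p$, and $A_\mathfrak p$ is isogenous over $\mathbb F_\mathfrak p$ to the $m$th power of a geometrically simple abelian variety;*
- *(ii) $M(\mathfrak p)$ is a field, generated by the Frobenius endomorphism, and $L$ embeds in $M(\mathfrak p)$.*

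*(b) Let $N$ be any number field. For all $\mathfrak p\in S$ outside a set of density zero depending on $N$, every number field that embeds in both $N$ and $M(\mathfrak p)$ embeds in $L$.*

Taking $N=M(\mathfrak q)$ for any $\mathfrak q\in S$ gives the main theorem of Costa, Lombardo and Voight [CLV, Theorem 1.1].

### Previous work

Lombardo [Lo] treated abelian surfaces. The general proof in [CLV] combines a theory of "normic polynomials" with Zywina's theorem [Z1] that almost all Frobenius polynomials have the Weyl group as Galois group over a large number field. Most of the difficulty lies in that theorem. Besides the results recalled in §2 below, its proof uses:

1. the theorem of Serre and Wintenberger [Se, nos. 136–137], [Wi] that, for large $\ell$, the monodromy group is reductive over $\mathbb Z_\ell$ and the Galois image contains the commutator subgroup of its $\mathbb F_\ell$-points;
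2. Serre's theorem [Se, no. 138] that the $\ell$-adic representations become independent over a finite extension;
3. counts of elements in reductive groups over finite fields.

Zywina [Z2] later extended his theorem, and the recovery of $L$, to all abelian varieties satisfying the Mumford–Tate conjecture. He assumed a stronger compatibility of Frobenius classes, since proved at odd primes by Kisin and Zhou [KZ]. Related unconditional work on Frobenius fields [BHL] also relies on large-image theorems.

### What is new

The contribution is the proof. It eliminates items 1–3 and the normic polynomials, and uses no result of [CLV], [Z1] or [Z2]. Every theorem on abelian varieties that it quotes is already an input to the earlier proof.

The new step is Lemma 3, a short consequence of Weyl's integration formula. It bounds from below the proportion of an $\ell$-adic open compact group, or of a coset, that is conjugate into a given maximal torus. The bound does not depend on the index or the shape of the group. It requires just one suitable element, and a single Frobenius element supplies this for infinitely many $\ell$.

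We apply this inside every open coset of the Galois group. An open set occupying a fixed proportion of every coset has full measure, so the independence theorem is not needed either. An elementary Kummer argument provides the initial Frobenius element in each coset.

Several ideas are borrowed. Detecting a Weyl group through local tori and Jordan's lemma is the method of [PR], [JKZ] and [Z1]. Using one Frobenius torus at many primes $\ell$ goes back to Serre and to Larsen and Pink [LP1].

## 2. Quoted results

Fix an embedding $K\subset\mathbb C$. Let $V=H_1(A(\mathbb C),\mathbb Q)$, and let $G\subset\mathrm{GL}(V)$ be the Mumford–Tate group. It is connected and reductive, with commutant $B$. Fix a maximal torus $T\subset G$ over $\mathbb Q$. Write $r=\dim T$, and let $X(T)$, $R$ and $W$ be the character group, roots and Weyl group over $\bar{\mathbb Q}$.

Let $\Gamma=\operatorname{Gal}(\bar K/K)$, and let $\rho_\ell$ be its representation on $V_\ell A=V\otimes\mathbb Q_\ell$. The Mumford–Tate conjecture, assumed from now on, says that $\rho_\ell(\Gamma)$ is a Zariski dense subgroup of $G_{\mathbb Q_\ell}$ for every $\ell$.

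For a prime $v$ of $K$ of good reduction, let $P_v$ be the characteristic polynomial of Frobenius. Let $\Phi_v\subset\bar{\mathbb Q}^\times$ be the group generated by its roots. Call $v$ *admissible* if its norm is an odd prime $p$ and $\Phi_v$ is free of rank $r$.

**(A) Openness** (Bogomolov [Bo]). The group $\rho_\ell(\Gamma)$ is open in $G(\mathbb Q_\ell)$.

**(B) Frobenius tori** (Serre; see [LP2, Theorem 1.2]). The admissible primes have density one.

**(C) Compatibility** (Noot [No, Théorème 1.8]). Write $W=\prod W_i$ according to the irreducible components of $R$. Put $W_i'=W_i$, except that in type $D_n$ we let $W_i'$ be the group of all signed permutations of $n$ letters. There is a group $W'$ of automorphisms of $T_{\bar{\mathbb Q}}$, acting faithfully on $R$, with $W\subset W'\subset\prod W_i'$ and the following property.

> For each admissible $v$ there is $t_v\in T(\bar{\mathbb Q})$ such that, for every $\ell\neq p$ and every embedding $\bar{\mathbb Q}\to\bar{\mathbb Q}_\ell$, the element $\rho_\ell(\mathrm{Frob}_v)$ is conjugate in $G(\bar{\mathbb Q}_\ell)$ to $u(t_v)$ for some $u\in W'$.

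In Noot's formulation, Frobenius defines a rational point, independent of $\ell$, on a variety $\mathrm{Conj}'(G)$ that is geometrically $T/W'$. His hypothesis is that no ratio of distinct roots of $P_v$ is a root of unity, which holds for admissible $v$. By [KZ, Theorem 1.1] one may even take $W'=W$, but we do not need that deeper result.

**(D) Finite fields** (Weil, Tate [Ta], Waterhouse [Wa, Theorem 6.1]). The Frobenius $\pi$ of an abelian variety over $\mathbb F_p$ is semisimple, and $\mathbb Q[\pi]$ is the centre of the endomorphism algebra. Suppose the characteristic polynomial is $Q^m$, with $Q$ irreducible and $Q\neq x^2-p$. Then the variety is isogenous to $Y^m$, where $Y$ has characteristic polynomial $Q$.

Choose $t_v$ within its $W'$-orbit so that its characteristic polynomial on $V$ is $P_v$. The weights of $V$ generate $X(T)$, so
$$X(T)\longrightarrow\Phi_v,\qquad\chi\longmapsto\chi(t_v)\tag{1}$$
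is surjective. Both groups are free of rank $r$, so (1) is an isomorphism. Hence $t_v$ generates a Zariski dense subgroup of $T$, and its stabiliser in $W'$ is trivial.

Let $E\subset\bar{\mathbb Q}$ be a number field that splits $T$. The actions of $W'$ and $\operatorname{Gal}(\bar{\mathbb Q}/E)$ on $T(\bar{\mathbb Q})$ commute. Therefore
$$W_v=\{w\in W:\ w(t_v)\text{ is a Galois conjugate of }t_v\text{ over }E\}$$
is a subgroup of $W$. The core of the paper is a new proof of the following form of Zywina's theorem.

**Theorem 2.** *For every such $E$, the admissible primes $v$ with $W_v=W$ have density one.*

## 3. Three lemmas

An element of a maximal torus is *regular* if no root takes the value $1$ on it. It then lies in no other maximal torus. For a maximal torus $D$ of $G_{\mathbb Q_\ell}$, let $D^\natural$ be the set of $G(\mathbb Q_\ell)$-conjugates of regular elements of $D(\mathbb Q_\ell)$. This set is open, because the conjugation map is a submersion at regular elements.

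Weyl's integration formula [HC, Lemma 42] states that, for measurable $f\ge0$,
$$\int_{D^\natural}f=\frac1{|W_D|}\int_{D(\mathbb Q_\ell)}\prod_\alpha|1-\alpha(s)|_\ell\int_{G(\mathbb Q_\ell)/D(\mathbb Q_\ell)}f(xsx^{-1})\,dx\,ds .$$
Here $\alpha$ runs over the roots of $D$, and $dx$ is the quotient of the chosen Haar measures. The group $W_D=N_G(D)(\mathbb Q_\ell)/D(\mathbb Q_\ell)$ has order at most $|W|$.

**Lemma 3.** *Let $\Delta\subset G(\mathbb Q_\ell)$ be a compact open subgroup. Let $g\in D(\mathbb Q_\ell)$ normalise $\Delta$, with $g^k\in\Delta$ for some $k\geq1$. Suppose that, for every root $\alpha$, the reduction of $\alpha(g^k)$ in $\bar{\mathbb F}_\ell^\times$ has order at least $2|R|$. Then*
$$\operatorname{vol}(g\Delta\cap D^\natural)\ \ge\ \frac{\operatorname{vol}(\Delta)}{2|W|}.$$

*Proof.* Put $\Delta_D=\Delta\cap D(\mathbb Q_\ell)$. Normalise Haar measures so that $\Delta$ and $\Delta_D$ have volume $1$. The image of $\Delta$ in $G(\mathbb Q_\ell)/D(\mathbb Q_\ell)$ then has volume $1$.

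Take $f$ to be the indicator function of $g\Delta$. This coset is stable under conjugation by $\Delta$, so the inner integral is at least $1$ for $s\in g\Delta_D$. Thus
$$\operatorname{vol}(g\Delta\cap D^\natural)\ge\frac1{|W|}\int_{g\Delta_D}\prod_\alpha|1-\alpha(s)|_\ell\,ds .$$

Each root takes unit values on the compact group $\langle g\rangle\Delta_D$, so it reduces to a homomorphism $\bar\alpha$ into $\bar{\mathbb F}_\ell^\times$. The set of $s\in g\Delta_D$ with $\bar\alpha(s)=1$ is empty or a coset of $\ker(\bar\alpha|_{\Delta_D})$. Since $g^k\in\Delta_D$, this kernel has index at least $2|R|$. Removing these $|R|$ sets leaves volume at least $1/2$, and there the integrand equals $1$. ∎

The next lemma is of a known type (see [Pe, Theorem 3.1], which follows Khare and Prasad). For Weil numbers it has a short direct proof.

**Lemma 4.** *Let $E$ be a number field, let $k\ge1$, and let $v$ be admissible of norm $p\nmid k$. There are arbitrarily large primes $\ell$ with an embedding $E(\Phi_v)\to\mathbb Q_\ell$ under which $\Phi_v$ reduces to a subgroup of $\mathbb F_\ell^\times$ of order prime to $k$.*

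*Proof.* Enlarge $E$ to contain $\Phi=\Phi_v$. Let $I$ be the free abelian group on the primes of $E$ above $p$. Each element of $\Phi$ is a unit away from $p$, and its complex absolute values are all equal. If its divisor is trivial, it is a root of unity by Kronecker's theorem, and hence equals $1$. So $\Phi$ embeds in $I$. Let $c$ be the order of the torsion subgroup of $I/\Phi$.

For a power $n$ of $k$, form $E_n$ by adjoining to $E$ one $n$th root of each element of a basis of $\Phi$. Then $[E_n:E]\le n^r$. Since $E(\zeta_n)/E$ is unramified above $p$, an element of $\Phi$ that is an $n$th power in $E(\zeta_n)$ lies in $nI$. As $[\Phi\cap nI:n\Phi]\le c$, Kummer theory gives $[E_n(\zeta_n):E(\zeta_n)]\ge n^r/c$. Hence
$$[E_n(\zeta_n):E_n]\ge[E(\zeta_n):E]/c .$$
So $\operatorname{Gal}(E_n(\zeta_n)/E_n)$ has index at most $b=c[E:\mathbb Q]$ in $(\mathbb Z/n)^\times$. It therefore contains the class of $a=(k+1)^{b!}$, an integer independent of $n$.

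Take $n=k^a$. Chebotarev's theorem gives arbitrarily large $\ell\equiv a\pmod n$ with an embedding $E_n\to\mathbb Q_\ell$. For each prime $q\mid k$,
$$\operatorname{ord}_q(\ell-1)=\operatorname{ord}_q(a-1)<\operatorname{ord}_q(n).$$
Thus the group of $n$th powers in $\mathbb F_\ell^\times$ has order prime to $k$. It contains the reduction of $\Phi$. ∎

Jordan's lemma says that a subgroup of a finite group that meets every conjugacy class is the whole group. We need a slight variant.

**Lemma 5.** *If a subgroup $J\subset W$ meets every $W'$-conjugacy class in $W$, then $J=W$.*

*Proof.* Each $W_i$ is normal in $W'$, so $J_i=J\cap W_i$ meets every $W'$-class in $W_i$. If $W_i'=W_i$, then $J_i=W_i$ by Jordan's lemma.

In type $D_n$, Jordan's lemma shows that $J_i$ surjects onto $S_n$. Moreover $J_i$ contains a sign change in exactly two coordinates. Conjugating by $J_i$ gives all such sign changes, and these generate the kernel of $W_i\to S_n$. So again $J_i=W_i$. ∎

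## 4. Proof of Theorem 2

Fix a $W'$-conjugacy class $C\subset W$. By Lemma 5, it suffices to show that $W_v$ meets $C$ for a set of $v$ of density one.

### The local condition

A *test place* is an embedding $\lambda:\bar{\mathbb Q}\to\bar{\mathbb Q}_\ell$, for some $\ell$, with $\lambda(E)\subset\mathbb Q_\ell$. We treat $\lambda$ as an inclusion. For each $\ell$, fix a lift $\mathrm{Fr}\in\operatorname{Gal}(\bar{\mathbb Q}_\ell/\mathbb Q_\ell)$ of Frobenius. Let $\sigma_\lambda\in\operatorname{Gal}(\bar{\mathbb Q}/E)$ be its restriction along $\lambda$.

A maximal torus of $G_{\mathbb Q_\ell}$ has the form $D=hTh^{-1}$ with $h\in G(\bar{\mathbb Q}_\ell)$. The element $\mathrm{Fr}(h)^{-1}h$ normalises $T$, and we call its image $w\in W$ the *type* of $D$. It is well defined up to conjugacy, because $T$ splits over $\mathbb Q_\ell$. By definition,
$$hth^{-1}\in D(\mathbb Q_\ell)\quad\Longrightarrow\quad\mathrm{Fr}(t)=w(t).\tag{2}$$
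In a split group over $\mathbb Q_\ell$, every $w$ is the type of some maximal torus. Indeed, Lang's theorem gives such a torus over $\mathbb F_\ell$, and it lifts to $\mathbb Z_\ell$ (see [De]).

Let $O_\lambda\subset\Gamma$ be the union of the sets $\rho_\ell^{-1}(D^\natural)$ over all $D$ with type in $C$. It is open and stable under conjugation. For admissible $v\nmid\ell$ we have
$$\mathrm{Frob}_v\in O_\lambda\iff\sigma_\lambda(t_v)=w(t_v)\ \text{ for some }w\in C.\tag{3}$$

To see this, use (C) to write $\rho_\ell(\mathrm{Frob}_v)=h\,u(t_v)\,h^{-1}$. This element is regular and generates a Zariski dense subgroup of $hTh^{-1}$, which is therefore defined over $\mathbb Q_\ell$. If $w$ is the type of this torus, then (2) gives $\sigma_\lambda(t_v)=u^{-1}wu(t_v)$. Since $t_v$ has trivial stabiliser in $W'$, (3) follows.

Put $O=\bigcup_\lambda O_\lambda$, and let $\mu$ be the Haar probability measure on $\Gamma$. Let $H\subset\Gamma$ be any open normal subgroup, let $k$ be its index, and let $U$ be any coset of $H$. We shall prove
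$$\mu(O\cap U)\ \ge\ \frac{\mu(U)}{2|W|}.\tag{4}$$
By (B) and Chebotarev's theorem, every nonempty open subset of $\Gamma$ contains Frobenius elements of infinitely many admissible primes.

### Step 1: $O$ meets $U$

Choose an admissible $v_0\nmid k$ with $\mathrm{Frob}_{v_0}\in U$. Lemma 4 gives a test place $\lambda$, with $\ell$ prime to $k$ and to $v_0$, at which the eigenvalues of $g_0=\rho_\ell(\mathrm{Frob}_{v_0})$ reduce to elements of order prime to $k$.

The order of $g_0$ on each $A[\ell^j]$ is then prime to $k$. So $g_0$ has trivial image in $\rho_\ell(\Gamma)/\rho_\ell(H)$, a continuous quotient of order dividing $k$. Hence
$$\rho_\ell(U)=\rho_\ell(H).$$

By (A), this is an open subgroup of $G(\mathbb Q_\ell)$. Choose a maximal torus $D$ with type in $C$. Every open subgroup of $D(\mathbb Q_\ell)$ is Zariski dense in $D$, and so contains a regular element. Therefore $O_\lambda\cap U\neq\varnothing$.

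### Step 2: proof of (4)

Choose an admissible $v\nmid\ell$ with $\mathrm{Frob}_v\in O_\lambda\cap U$. We now keep $v$ fixed and vary the test place.

By Chebotarev's theorem, there are test places $\lambda'$, over arbitrarily large primes $\ell'$, such that $\sigma_{\lambda'}$ agrees with $\sigma_\lambda$ on the number field $E(t_v)$. Applying (3) at $\lambda$ and then at $\lambda'$ gives $\mathrm{Frob}_v\in O_{\lambda'}$. Thus $g=\rho_{\ell'}(\mathrm{Frob}_v)$ lies in a maximal torus with type in $C$.

By (C), the values of the roots on $g$ are the algebraic numbers $\alpha(t_v)$, $\alpha\in R$. These do not depend on $\lambda'$, and by (1) none is a root of unity. Take $\ell'$ so large that the finitely many nonzero numbers
$$\alpha(t_v)^{kj}-1\qquad(\alpha\in R,\ 1\le j<2|R|)$$
are units above $\ell'$. Lemma 3 then applies to $g$ and $\Delta=\rho_{\ell'}(H)$. The map $\rho_{\ell'}:U\to g\Delta$ preserves normalised Haar measure, so (4) follows.

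### Step 3: density one

Let $Z=\Gamma\smallsetminus O$, a closed set. Summing (4) over the cosets of $H$ that meet $Z$ gives
$$\mu(Z)\le\Bigl(1-\frac1{2|W|}\Bigr)\mu(ZH).$$
Since $Z$ is closed, $\inf_H\mu(ZH)=\mu(Z)$. Hence $\mu(Z)=0$.

For each $H$, the compact set $\Gamma\smallsetminus ZH$ is covered by finitely many $O_\lambda$. By (3), $W_v$ meets $C$ for all but finitely many admissible $v$ with $\mathrm{Frob}_v\notin ZH$. By Chebotarev's theorem, the remaining primes have upper density at most $\mu(ZH)$, which is arbitrarily small. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

### The weights of $V$

The commutant of $G$ on $V_{\bar{\mathbb Q}}$ is $B\otimes\bar{\mathbb Q}\cong\mathrm M_m(\bar{\mathbb Q})^d$. Hence
$$V_{\bar{\mathbb Q}}=V_1^{m}\oplus\dots\oplus V_d^{m},$$
with the $V_i$ irreducible and pairwise non-isomorphic. The algebra $L\otimes\bar{\mathbb Q}$ is spanned by the projectors onto the $d$ summands.

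We recall the classical argument of Deligne and Serre that the $V_i$ are minuscule. The group $G_{\mathbb C}$ is generated by the $\operatorname{Aut}(\mathbb C)$-conjugates of the Hodge cocharacter, each of which has weights $0$ and $1$ on $V_{\mathbb C}$. Given a root $\alpha$, one of them is nontrivial on the simple factor of the adjoint group to which $\alpha$ belongs. Conjugating it into $T$ and moving it by $W$, we obtain a cocharacter $\nu$ with $\langle\alpha,\nu\rangle\ne0$. For every weight $\chi$ of $V$,
$$\langle\chi,\alpha^\vee\rangle\langle\alpha,\nu\rangle=\langle\chi,\nu\rangle-\langle s_\alpha\chi,\nu\rangle\in\{0,\pm1\}.$$
So $|\langle\chi,\alpha^\vee\rangle|\le1$ for all $\chi$ and $\alpha$.

It follows that the weights of $V_i$ form a single $W$-orbit $\Omega_i$ and have multiplicity one [Bou, VIII, §7.3]. The $\Omega_i$ are disjoint, because the highest weights are distinct.

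### The Frobenius field

Given $N$, choose a finite Galois extension $E/\mathbb Q$ that splits $T$ and contains copies of $N$ and $L$. Let $v$ be admissible with $W_v=W$. Let $\pi$ be the Frobenius endomorphism of $A_v$, and put $M=\mathbb Q[\pi]$.

We have $P_v=Q^m$, where
$$Q=\prod_{i=1}^d\ \prod_{\chi\in\Omega_i}\bigl(x-\chi(t_v)\bigr).$$
By (1), $Q$ has distinct roots. By (D), $M\cong\mathbb Q[x]/(Q)$ is the centre of $\operatorname{End}(A_v)\otimes\mathbb Q$. Since $W_v=W$, the roots belonging to one $\Omega_i$ are conjugate over $E$. Therefore
$$M\otimes_{\mathbb Q}E\ \text{ is a product of at most }d\text{ fields.}\tag{5}$$

Next we show that $L\subset M$. The elements of $B$ commute with $\rho_\ell(\Gamma)\subset G(\mathbb Q_\ell)$, so they are defined over $K$. Reduction thus embeds $L$ in $\operatorname{End}(A_v)\otimes\mathbb Q$. Fix $\ell\ne p$. By (C) and (1), $\pi$ has disjoint sets of eigenvalues on the $d$ summands $V_i^m\otimes\bar{\mathbb Q}_\ell$. The projectors onto them are therefore polynomials in $\pi$. Since $\operatorname{End}(A_v)\otimes\bar{\mathbb Q}_\ell$ acts faithfully, we get $L\otimes\bar{\mathbb Q}_\ell\subset M\otimes\bar{\mathbb Q}_\ell$, and so $L\subset M$.

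Consequently
$$M\otimes_{\mathbb Q}E=\prod_{\tau:L\to E}M\otimes_{L,\tau}E$$
is a product of $d$ nonzero algebras. By (5), each of them is a field. Fix one and write it as $M\otimes_LE$. Its subalgebra $M$ is a field, which proves (a)(ii) for $A_v$.

Inside the field $M\otimes_LE$ we have $M\cap E=L$. If a subfield $M'\subset M$ embeds in $N$, then it embeds in $E$. Since $E$ is normal over $\mathbb Q$, it follows that $M'\subset M\cap E=L$. This is the conclusion of (b) for $A_v$.

Finally, $Q$ is irreducible because $M$ is a field, and $Q\ne x^2-p$ because $-1\notin\Phi_v$. By (D), $A_v$ is isogenous to $Y^m$, where $Y$ has characteristic polynomial $Q$. For each $j\geq1$, the $j$th powers of the roots of $Q$ are conjugate over $\mathbb Q$. They are also distinct, since $\Phi_v$ is torsion-free. Thus the characteristic polynomial of $Y$ over $\mathbb F_{p^j}$ is irreducible for every $j$, and $Y$ is geometrically simple. This proves (a)(i) for $A_v$.

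### Descent to $F$

Let $S$ be the set of primes of $F$ that have prime norm, split completely in $K$, and satisfy (a). This set does not depend on $N$.

The primes that split completely in $K$ have density $1/[K:F]$. If such a prime $\mathfrak p$ has good reduction and $v\mid\mathfrak p$, then $v$ has the same norm as $\mathfrak p$, and $A_v=A_\mathfrak p$. By Theorem 2, all such $\mathfrak p$ outside a set of density zero lie below an admissible $v$ with $W_v=W$. For these we have just proved (a) and the conclusion of (b). Hence $S$ has density $1/[K:F]$, and (b) holds for every $N$. ∎
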